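\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ev}{_{\mathrm{ev}}}
\newcommand{\wt}{\widetilde}
\newcommand{\Rep}{\operatorname{Rep}}
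\newcommand{\Lie}{\operatorname{Lie}}

\title[Picard-Vessiot theory over differential superfields]
{Picard-Vessiot Theory over Differential Superfields, and Freeness of the Absolute Galois Supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Masuoka (2023) constructed a Picard-Vessiot (PV) theory over differentially simple, Noetherian SUSY fields. We show that it yields only purely even groups for an ordinary derivation, and also for the supersymmetric derivation $\partial_\theta+\theta\partial_x$. We then find a larger class of base rings, containing the superalgebras of differential polynomials in odd variables. Over these we prove the unique existence of PV extensions, a Galois correspondence and a criterion for solvability by quadratures. For one derivation, the class is the largest possible among local superalgebras with nil maximal ideal. Our main theorem is a super analogue of Matzat's conjecture: when one odd differential indeterminate is adjoined to a one-variable function field over an algebraically closed field of characteristic zero, the absolute Galois supergroup is free. In particular, every affine algebraic supergroup is the Galois supergroup of a linear ordinary differential equation.
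\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Picard-Vessiot (PV) theory attaches a linear algebraic group to a linear differential equation; see \cite{PS}. The group decides whether the equation can be solved by quadratures. Over the rational function field with algebraically closed constants of characteristic zero, every linear algebraic group occurs \cite{TT}, \cite{Hart}. Matzat conjectured more, namely that the absolute differential Galois group of a one-variable function field with such constants is a free pro-algebraic group. This was proved by Feng and Wibmer \cite{FW}, following work of Bachmayr, Harbater, Hartmann and Wibmer \cite{BHHW}.

Masuoka \cite{M} carried PV theory over to superalgebras, along the Hopf-algebraic lines of Takeuchi \cite{T}. He asks what should take the place of a differential field. His answer is a finite-dimensional exterior algebra over a field, which he calls a \emph{SUSY field}, assumed simple under the given operators. Over such a base he obtains Galois supergroups, a Galois correspondence and unique splitting extensions. He defers solvability to a sequel, and does not determine which supergroups occur.

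We will see that this answer is very restrictive. The odd dimensions of the base and of the Galois supergroup add up to at most the number of independent odd operators (Proposition \ref{nogo}). So for an ordinary derivation $\partial$, and for
\[
\cD=\partial_\theta+\theta\partial,
\]
every Galois supergroup in \cite{M} is an ordinary algebraic group.

The linear equations of supersymmetric integrable systems, such as those in \cite{MR}, have coefficients of another kind. They involve odd functions $\xi$ together with all their derivatives. The natural base ring is then
\[
F\{\xi\}=F\ot\wedge(\xi_0,\xi_1,\xi_2,\dots),\qquad \xi_0=\xi,\quad \partial\xi_j=\xi_{j+1},
\]
where $F$ is a differential field. This ring is not Noetherian, and its nil radical is a non-zero differential ideal. Hence it lies outside \cite{M}, and outside the theories over differentially simple rings \cite{An}, \cite{Mau1}. The present paper constructs a Galois theory for such rings, and determines the absolute Galois supergroup in the basic case.

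\subsection{The setup}
Let $\g$ be a Lie superalgebra of any dimension over a field $R$ of characteristic zero, and let $D=U(\g)$. A \emph{$D$-superalgebra} $K$ is a super-commutative superalgebra on which $\g$ acts by superderivations. A \emph{$K\#D$-module} is a $K$-supermodule with a $\g$-action that satisfies the Leibniz rule. Systems of linear equations over $K$ correspond to the objects of the category
\[
\cC_K=(\text{$K\#D$-modules which are free of finite rank over $K$}).
\]
The two main cases are $D=R[\partial]$ and $D=R[\cD]$. In these, $\g$ is the free Lie superalgebra on one even generator and on one odd generator, respectively.

We call a non-zero superalgebra \emph{nil-local} if each of its elements is invertible or nilpotent. A \emph{$D$-superfield} is a nil-local $D$-superalgebra which has no \emph{finitely generated} $D$-stable ideal other than $0$ and itself. (The word is not meant in the physicists' sense.) Masuoka's base rings are Noetherian $D$-superfields. The ring $F\{\xi\}$ is a non-Noetherian one.

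\subsection{Main results}
The first result shows that this definition is forced.

\medskip\noindent
{\bf Tannakian criterion} (Theorem \ref{tannaka}). \emph{If $K$ is a $D$-superfield, then the constants $K^D$ form a field, and $\cC_K$ is a super-Tannakian category over it. If $\g$ is free, and $K$ is nil-local but is not a $D$-superfield, then $\cC_K$ is not the representation category of any supergroup.}

\medskip
Now let $K$ be a $D$-superfield such that $k=K^D$ is algebraically closed. An extension $L|K$ of $D$-superfields is \emph{admissible} if $L$ is $K$-free. It is a \emph{PV extension} for $V\in\cC_K$ if it is admissible, has no new constants, and is generated by a fundamental matrix of $V$.

\medskip\noindent
{\bf Unique existence} (Theorem \ref{exist}). \emph{Every $V\in\cC_K$ has a PV extension $L|K$, unique up to isomorphism. The objects split by $L$ form the representation category of an algebraic supergroup $\G(L|K)$.}

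\medskip\noindent
{\bf Galois correspondence} (Theorem \ref{galois}). \emph{The closed subgroups of $\G(L|K)$ correspond bijectively to the intermediate $D$-superfields $M$ such that $L|M$ is admissible. The normal ones correspond to the PV extensions of $K$ in $L$.}

\medskip\noindent
{\bf Solvability} (Theorem \ref{liouville}). \emph{$V$ is solvable by quadratures if and only if the identity component of $\G(L|K)$ is solvable.}

\medskip
As an application, the super Hill equation $\cD^3y+(\xi+\theta u)y=0$ has Galois supergroup $\mathsf{OSp}_{1|2}^{\circ}$ for every $u\in F$ (Proposition \ref{hill}). It is therefore never solvable by quadratures, not even when $u=0$.

Let $\Pi_K$ be the affine supergroup scheme whose representation category is $\cC_K$. The following is our main theorem.

\medskip\noindent
{\bf Freeness} (Theorem \ref{free}). \emph{Let $k$ be an algebraically closed field of characteristic zero, let $F$ be a finite extension of $k(x)$ with $\partial=d/dx$, and let $K=F\{\xi\}$. Then $\Pi_K$ is the free pro-algebraic supergroup on $|k|$ even and $|k|$ odd generators. The same holds for $K[\theta]$ with the operator $\cD$.}

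\medskip
This solves the inverse problem: every affine algebraic supergroup over $k$ is a Galois supergroup over $k(x)\{\xi\}$. For connected supergroups we give an explicit equation (Corollary \ref{inverse}).

The proof does not use Matzat's conjecture. Its main step adds to a given equation a simple pole with nilpotent residue. Although the residue is nilpotent, a suitable choice of it forces a prescribed ideal into the Lie superalgebra of the Galois supergroup.

Our hypotheses on $D$ and $k$ are those of the existence theorem \cite[Theorem 8.1]{M}, without its assumption $\dim\g_1<\infty$. We do not treat grouplike operators or non-closed fields of constants, which other parts of \cite{M} allow.

\section{Basics on superalgebras and supergroups}

Superalgebras are super-commutative. Ideals, subalgebras, subspaces and modules are $\mathbb{Z}/(2)$-graded, bases are homogeneous, and morphisms are even.

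\subsection{Nil-local superalgebras}
Let $K$ be nil-local. Its nilpotent elements form the unique maximal ideal $\m=\m_K$. We use the following elementary facts.
\begin{itemize}
\item[(N1)] Every finitely generated proper ideal is nilpotent.
\item[(N2)] Every subfield of $K_0$ lies in a \emph{coefficient field}, that is, a subfield of $K_0$ mapping onto $K/\m$. Indeed, in characteristic zero every maximal subfield is such, by Newton's method.
\item[(N3)] In a free $K$-module, finitely many homogeneous elements which are linearly independent modulo $\m$ form part of a basis.
\item[(N4)] Let $S$ be a direct summand of a module with a given finite basis. The basis can be divided into two parts $(w_i)$, $(w'_j)$ so that $S$ has a basis $w_i+\sum_jZ_{ij}w'_j$. We call $S$ the \emph{graph} of $Z$. The matrix $Z$ is determined by $S$ and the division. Hence, if $S$ is stable under an automorphism (resp., a superderivation) of $K$ applied to coordinates, then the entries of $Z$ are fixed (resp., killed) by it.
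\end{itemize}

\subsection{Supergroups and torsors}
Let $k$ be algebraically closed of characteristic zero. A \emph{supergroup} is an affine supergroup scheme $\G$ over $k$. It is \emph{algebraic} if $\cO(\G)$ is finitely generated. A \emph{subgroup} is a closed sub-supergroup scheme, and an \emph{epimorphism} is a homomorphism which is injective on coordinate superalgebras. We write $\G\ev$ for the associated ordinary group, and $\Rep\G$ for the category of all finite-dimensional $\G$-supermodules. A \emph{$\G$-torsor} over $K$ means an $\cO(\G)$-Galois extension of $K$ \cite[Definition 2.16]{M}. Every morphism of torsors is an isomorphism.

\begin{itemize}
\item[(G1)] Algebraic supergroups are equivalent to Harish-Chandra pairs, by $\G\mapsto(\G\ev,\Lie\G)$ \cite{M12}. So inclusions of subgroups, invariants and submodules can be tested on $\G(k)$ and $\Lie\G$.
\item[(G2)] Quotients by normal subgroups are affine and correspond to Hopf subalgebras, and the usual isomorphism theorems hold \cite{M05}. An epimorphism of algebraic supergroups is surjective on $k$-points and on Lie superalgebras.
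\item[(G3)] Every subgroup $\G'$ of an algebraic supergroup $\G$ is the stabilizer of a subspace $U'$ of some $U\in\Rep\G$. As in Chevalley's proof, take $U\subset\cO(\G)$ containing generators of the ideal of $\G'$, and let $U'$ be its intersection with that ideal.
\item[(G4)] Let $\G$ be algebraic with $\h=\Lie\G$, and let $C$ be a $\G$-torsor over a field $F\supset k$. Equivariant $F$-superalgebra maps out of $C$ lift along equivariant surjections with nilpotent kernel. The quotient $P=C/(C_1)$ is a $\G\ev$-torsor, and is smooth over $F$. The torsor $C$ is induced from $P$, and $C\simeq P\ot_k\wedge(\h_1^*)$ as $F$-superalgebras. These results are due to Masuoka, Oe and Takahashi \cite{MOT}; see \cite[Proposition 2.19, Theorem 2.20]{M}.
\end{itemize}

\subsection{Fibre functors}
Let $\cT$ be an essentially small, $k$-linear abelian, rigid symmetric monoidal category whose unit has endomorphism ring $k$. It is \emph{super-Tannakian} if it has an exact $k$-linear symmetric monoidal functor to the super-vector spaces over some extension field of $k$. When that field is $k$, we call the functor a \emph{fibre functor}.

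\begin{theorem}[Deligne \cite{De02}, Coulembier \cite{Cou}]\label{deligne}
A super-Tannakian category over an algebraically closed field has a fibre functor. If the category is finitely generated, any two fibre functors are isomorphic.
\end{theorem}

Each of our categories contains the finite-dimensional super-vector spaces as its trivial objects. A \emph{tensor functor} will mean an exact $k$-linear symmetric monoidal functor which respects these, and isomorphisms of tensor functors are to be the identity on them. (For fibre functors this is achieved by composing, if necessary, with the parity automorphism.) With this convention, a fibre functor identifies $\cT$ with $\Rep\Pi$, where $\Pi$ is its automorphism supergroup. For algebraic $\G$, the isomorphism classes of tensor functors $\Rep\G\to\cT$ then correspond to the $\G(k)$-conjugacy classes of homomorphisms $\Pi\to\G$. We say that such a homomorphism \emph{belongs to} the functor.

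\section{$D$-superfields}

\subsection{The category of equations}

\begin{definition}
A \emph{$D$-superfield} is a nil-local $D$-superalgebra in which $0$ is the only finitely generated, proper, $D$-stable ideal.
\end{definition}

By (N1), a $D$-stable nil-local subalgebra of a $D$-superfield is again a $D$-superfield. The next lemma does the work usually done by simplicity.

\begin{lemma}\label{rank}
Let $K$ be a $D$-superfield, and let $M$ be a $K$-free $K\#D$-module of any rank. Every $K\#D$-submodule $S\subset M$ which is finitely generated over $K$ is spanned by part of a basis of $M$.
\end{lemma}

\begin{proof}
Lift a basis of the image of $S$ in $M/\m M$ to elements of $S$, and let $S'$ be their span. By (N3), $M=S'\oplus M'$, where $M'$ has a basis $(e_j)$. The projection of $S$ to $M'$ is $S''=S\cap M'$. It is finitely generated and lies in $\m M'$. So the coordinates of the elements of $S''$ generate a finitely generated proper ideal $\fa$.

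Let $s=\sum a_je_j\in S''$ and $\delta\in\g$ be homogeneous. Then
\[
\delta s\equiv\sum(\delta a_j)e_j \pmod{\fa M}.
\]
The projection of $\delta s$ to $M'$ lies in $S''\subset\fa M'$, whence $\delta a_j\in\fa$. Thus $\fa$ is $D$-stable. It follows that $\fa=0$ and $S=S'$.
\end{proof}

\begin{theorem}\label{tannaka}
Let $K$ be a nil-local $D$-superalgebra.
\begin{itemize}
\item[(1)] Suppose that $K$ is a $D$-superfield. Then $k=K^D$ is a field, and $\cC_K$ is closed under kernels and cokernels and is super-Tannakian over $k$. The subobjects of a trivial object $K\ot_kW$ are the $K\ot_kW'$ with $W'\subset W$.
\item[(2)] Suppose that $\g$ is free and $K$ is not a $D$-superfield. Then $\cC_K$ has a non-zero morphism $f$ such that $f^{\ot n}=0$ for some $n$. So it has no faithful additive monoidal functor to the super-vector spaces over any field.
\end{itemize}
\end{theorem}

\begin{proof}
(1) A non-zero homogeneous constant generates a $D$-stable ideal, and is therefore an even unit. Hence $k$ is a field. By Lemma \ref{rank}, the image and the cokernel of a morphism are finite free, and then so is the kernel. Thus $\cC_K$ is abelian, and its exact sequences split over $K$. It is rigid under $\ot_K$, and $V\mapsto V/\m V$ is exact and symmetric monoidal. The last assertion follows from (N4).

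(2) Let $J$ be a non-zero proper $D$-stable ideal with homogeneous generators $a_1,\dots,a_r$. For each free generator $\delta$ of $\g$, write $\delta a_i=\sum_jc^{\delta}_{ij}a_j$ with homogeneous coefficients. Since $\g$ is free, the formulas $\delta e_i=\sum_jc^\delta_{ij}e_j$ define an object $V=\bigoplus Ke_i$ of $\cC_K$. The morphism $f:V\to K$, $e_i\mapsto a_i$, is non-zero. The image of $f^{\ot n}$ is $J^n$, which vanishes for large $n$.
\end{proof}

In the situation of (1), a morphism which vanishes modulo $\m$ is zero, since its image is a direct summand.

\subsection{Examples}
A Noetherian nil-local $D$-superalgebra is a $D$-superfield if and only if it is $D$-simple. The next proposition supplies the non-Noetherian examples. Related primeness properties of Grassmann algebras with a shift derivation were proved by Pogudin \cite{Pog}. Part 2 is an algebraic instance of Penkov's reduction of $\mathcal{D}$-modules on supermanifolds \cite{Pen}.

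\begin{prop}\label{examples}
Let $K$ be an $R[\partial]$-superfield, for example a differential field.
\begin{itemize}
\item[(1)] $K\{\xi\}$ is an $R[\partial]$-superfield with the same constants as $K$.
\item[(2)] Let $\theta$ be an odd variable. Then $K[\theta]$, with $\cD=\partial_\theta+\theta\partial$, is an $R[\cD]$-superfield. Base extension is a tensor equivalence $\cC_K\approx\cC_{K[\theta]}$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Put $K^{[n]}=K[\xi_0,\dots,\xi_n]$ and $K^{[-1]}=K$. If $f=f_0+\xi_nf_1$ with $f_0,f_1\in K^{[n-1]}$, then
\[
\partial f\in\xi_{n+1}f_1+K^{[n]}.
\]
So a constant lies in $K$. Let $J$ be a finitely generated $\partial$-stable ideal. It is generated by $J\cap K^{[n]}$ for some $n$. Suppose $n\ge0$ and $f\in J\cap K^{[n]}$. Since $K\{\xi\}$ is free over $K^{[n]}$ on the monomials in the later variables, the formula gives $f_1\in J$, and then $f_0\in J$. Thus $J$ is generated by $J\cap K^{[n-1]}$, and eventually by $J\cap K$. This is a $\partial$-stable ideal of $K$. It is finitely generated, being the image of $J$ under $\xi_j\mapsto0$. Hence it is $0$ or $K$.

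(2) Let $M$ be any $K[\theta]\#R[\cD]$-module. The operator $q=\cD-\theta\cD^2$ on $M$ super-commutes with $K$ and with $\cD^2$, and satisfies $q^2=0$ and $q\theta+\theta q=1$. Therefore $M=K[\theta]\ot_K\ker q$. Here $\ker q\simeq M/\theta M$ is a $K\#R[\partial]$-module with $\partial=\cD^2$. This gives the equivalence. Applied to ideals, it gives the first assertion.
\end{proof}

\section{Unique existence of PV extensions}

From now on, $K$ is a $D$-superfield and $k=K^D$ is algebraically closed. We fix a coefficient field $F\supset k$. By Theorems \ref{deligne} and \ref{tannaka} we may write $\cC_K=\Rep\Pi_K$. We call $\Pi_K$ the \emph{absolute Galois supergroup} of $K$.

\subsection{The torsor of a tensor functor}\label{sectorsor}
The following construction is standard; compare \cite[\S9]{De90}, \cite{Mau2}, \cite{NS}. Let $\G$ be algebraic, $H=\cO(\G)$ and $\h=\Lie\G$. Let $\Psi:\Rep\G\to\cC_K$ be a tensor functor, extended to all $\G$-modules by direct limits. Let $\G$ act on $H$ by left translations, and put
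\[
A=\Psi(H).
\]
This is a $D$-superalgebra, finitely generated over $K$. It is $K$-free, being the union of a sequence of split inclusions of finite free modules starting with $K$. Right translations give an action of $\G$ on $A$ which commutes with $D$.

Applying $\Psi$ to the usual trivialization of the $\G$-module $H\ot_kU$, we obtain natural isomorphisms of $A\#D$-modules
\begin{equation}\label{triv}
A\ot_K\Psi(U)\simeq A\ot_kU.
\end{equation}
They respect tensor products. They are equivariant for the action of $\G$ through $A$ on the left and the diagonal action on the right. The case $U=H$ shows that $A$ is a $\G$-torsor over $K$. Taking invariants gives $\Psi(U)=(A\ot_kU)^{\G}$.

\begin{lemma}\label{structure}
Put $\wt A=A/\m A$, and let $P$ be the quotient of $A$ by its nil radical.
\begin{itemize}
\item[(1)] $A\simeq K\ot_F\wt A$ as $\G$-torsors over $K$.
\item[(2)] $P$ is a $\G\ev$-torsor over $F$, and $\wt A\simeq\Lambda\ot_FP$ equivariantly for $\G\ev$. Here $\Lambda=\wt A^{\,\G\ev}$ is a finite-dimensional local $F$-superalgebra with residue field $F$.
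\end{itemize}
These isomorphisms need not respect $D$.
\end{lemma}

\begin{proof}
(1) The $F$-superalgebra $\wt A$ is finitely presented. It is also the direct limit of the $A/\fa A$, where $\fa$ runs over the finitely generated proper ideals of $K$. So $A/\fa A\to\wt A$ has a section for some $\fa$. After enlarging $\fa$ the section is equivariant, since this can be tested on finitely many generators. As $\fa$ is nilpotent, (G4) lifts the section to $A$. The resulting map $K\ot_F\wt A\to A$ is a morphism of torsors.

(2) By (G4), $\wt A/(\wt A_1)$ is a smooth $\G\ev$-torsor, and so it equals $P$. By (G4) for $\G\ev$, the map $\wt A\to P$ has an equivariant section. Descent along the torsor $P$ then gives $\wt A=\Lambda\ot_FP$. The kernel of $\wt A\to P$ is finitely generated and nilpotent. Hence $\wt A$ is finite over $P$, so that $\Lambda$ is finite over $F$. Moreover, $\Lambda\to P^{\G\ev}=F$ has nilpotent kernel.
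\end{proof}

\subsection{The theorem}
Let $L|K$ be an extension of $D$-superfields, and let $V\in\cC_K$. We say that $L$ \emph{splits} $V$ if $L\ot_KV$ has a basis of $D$-invariants. The matrix $X$ which expresses such a basis through a basis of $V$ is a \emph{fundamental matrix}. Two of these differ by a matrix over $L^D$. We write $K(X)$ for the smallest nil-local subalgebra of $L$ containing $K$ and the entries of $X$, and use the same notation for other sets of homogeneous elements. Thus $K(X)$ is obtained from $K[X]$ by inverting the even non-nilpotent elements. It contains the entries of $X^{-1}$.

\begin{definition}
The extension $L|K$ is \emph{admissible} if $L$ is free as a $K$-module. It is a \emph{PV extension} for $V$ if it is admissible, $L^D=k$, and $L=K(X)$ for a fundamental matrix $X$ of $V$.
\end{definition}

Let $\langle V\rangle$ be the full subcategory of $\cC_K$ generated by $V$ and the trivial objects under sums, tensor products, duals and subquotients. There is a tensor equivalence
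\[
\Phi:\Rep\G\to\langle V\rangle
\]
with $\G$ algebraic. We apply Section \ref{sectorsor} to $\Phi$, and keep its notation. Then $A^D=H^{\G}=k$. By \eqref{triv}, $V$ has a fundamental matrix $X$ over $A$. The entries of $X$ and $X^{-1}$ generate $A$ over $K$, because the matrix coefficients of a faithful representation and of its dual generate $H$.

Call a $K\#D$-module \emph{locally finite} if it is a sum of $K\#D$-submodules which are finitely generated over $K$. Although $A$ is not $D$-simple in general, it has the following substitute properties.

\begin{lemma}\label{simple}
We have the following.
\begin{itemize}
\item[(1)] Let $W$ be a super-vector space over $k$. Every locally finite $A\#D$-submodule of $A\ot_kW$ has the form $A\ot_kW'$.
\item[(2)] For every $K$-free $A\#D$-module $M$, the map $A\ot_kM^D\to M$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{rank}, such a submodule is a union of objects of $\langle V\rangle$. So it is the image under $\Phi$ of a $\G$-stable $H$-submodule of $H\ot_kW$. The latter is $H\ot_kW'$ by the fundamental theorem on Hopf modules.

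(2) The source is a directed union of objects $V'\in\cC_K$. By Lemma \ref{rank} the image of $V'$ in $M$ is free, so the kernel of $V'\to M$ is finitely generated. Hence the whole kernel is locally finite. By (1) it is $A\ot_kW'$ with $W'\subset M^D$, and clearly $W'=0$.
\end{proof}

\begin{theorem}\label{exist}
Let $V\in\cC_K$, and let $\G$, $A$ be as above.
\begin{itemize}
\item[(1)] The localization $L$ of $A$ at its even non-nilpotent elements contains $A$, and is a PV extension for $V$.
\item[(2)] $L$ embeds over $K$, compatibly with $D$, into every admissible extension with constants $k$ which splits $V$. Every PV extension for $V$ is isomorphic to $L$.
\item[(3)] $\G(k)$ is the group of $K$-automorphisms of $L$ commuting with $\g$. Likewise, $\Lie\G$ consists of the $K$-superderivations of $L$ super-commuting with $\g$.
\item[(4)] $\langle V\rangle$ consists of all objects split by $L$, and $V'\mapsto(L\ot_KV')^D$ is a tensor equivalence $\langle V\rangle\approx\Rep\G$.
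\end{itemize}
\end{theorem}

\begin{proof}
(1) \emph{Step 1: the ring $L$.} An idempotent of $P$ lifts to an even idempotent of $A$. This is killed by all superderivations, and so lies in $A^D=k$. As $P$ is smooth, it is therefore a domain. Let $E$ be its quotient field, and put
\[
B=A^{\G\ev}=K\ot_F\Lambda.
\]
This is a $D$-stable nil-local subalgebra with residue field $F$, and is finite over $K$. By Lemma \ref{structure}, $A=B\ot_FP$. Hence
\begin{equation}\label{shape}
L=B\ot_FE=K\ot_F\wt L,\qquad \wt L=\Lambda\ot_FE\simeq E\ot_k\wedge(\h_1^*),
\end{equation}
where the last isomorphism comes from (G4). So $L$ is nil-local, is $K$-free, contains $A$, and equals $K(X)$. The action of $\g$ extends to $L$ by the quotient rule.

\emph{Step 2: $L$ is a $D$-superfield.} Let $J\subset\m_L=\m_B\ot_FE$ be a finitely generated $D$-stable ideal. Expand the elements of $J$ in an $F$-basis $(\epsilon_i)$ of $E$. Their coefficients generate an ideal $\fa\subset\m_B$, which is the smallest ideal of $B$ with $J\subset\fa L$. So $\fa$ is generated by the coefficients of the generators of $J$, and is finitely generated.

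For $\sum b_i\epsilon_i\in J$ and $\delta\in\g$, we have $\delta(\sum b_i\epsilon_i)\equiv\sum(\delta b_i)\epsilon_i$ modulo $\fa L$. Hence $\fa$ is $D$-stable. Since $B$ is finite over $K$, so is $\fa$. Thus $\fa A$ is a locally finite nilpotent ideal of $A$. It vanishes by Lemma \ref{simple} (1), and so $J=0$.

\emph{Step 3: $L^D=k$.} Let $c=a/s\in L^D$ with $a,s\in A$. By Lemma \ref{simple} (2), the map $A\ot_kL^D\to L$ is injective. Hence $s\ot c=a\ot1$, which forces $c\in k$.

(2) Let $N|K$ be such an extension. By Theorem \ref{tannaka} (1) for $N$, it splits every object of $\langle V\rangle$. Hence $N\ot_KA=N\ot_kT$, where $T=(N\ot_KA)^D$. The $k$-superalgebra $T$ is non-zero. It is finitely generated, since $N\ot_kT$ is so over $N$. A $k$-point of $T$ therefore exists, and gives a morphism $A\to N$ of $D$-superalgebras over $K$.

This morphism is injective by Lemma \ref{simple} (2). So it takes non-nilpotent elements to units, and extends to an embedding $L\to N$. The image contains a fundamental matrix. It is thus all of $N$ when $N$ is a PV extension for $V$.

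(3) Since $\Phi$ is fully faithful, $\G$ is the automorphism supergroup of the $D$-superalgebra $A$ over $K$, just as it is that of the $\G$-superalgebra $H$. Automorphisms and superderivations of $A$ extend uniquely to $L$. Conversely, those of $L$ described in (3) preserve $(L\ot_KV)^D$ and $(L\ot_KV^*)^D$, and hence preserve $A$.

(4) By \eqref{triv} and Step 3, the functor is quasi-inverse to $\Phi$. If $L$ splits $V'$, then it is also a PV extension for $V\oplus V'$. By (3) and (G1), the natural epimorphism from the supergroup of $\langle V\oplus V'\rangle$ to $\G$ is an isomorphism. Hence $V'\in\langle V\rangle$.
\end{proof}

By (4), $\G$ depends only on $L|K$. We denote it by $\G(L|K)$, and call it the \emph{Galois supergroup} of $L|K$, or of $V$. It is the image of $\Pi_K$ in the representation $V$.

\subsection{The Noetherian case}
Suppose that $K$ is a $D$-simple SUSY field and $\dim\g_1<\infty$. By \eqref{shape}, $L$ is again a $D$-simple SUSY field. So it is the minimal splitting extension of \cite[Theorem 8.1]{M}, and our Galois supergroup is Masuoka's.

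\begin{prop}\label{nogo}
Let $K$ be $D$-simple and isomorphic to an exterior algebra on $r$ generators over a field. Then every Galois supergroup $\G$ over $K$ satisfies
\[
r+\dim_k(\Lie\G)_1\le\dim_R\g_1.
\]
In particular, $\G$ is purely even if $\g$ is purely even, or if $D=R[\cD]$ and $\cD$ acts non-trivially on $K$.
\end{prop}

\begin{proof}
Put $s=\dim(\Lie\G)_1$ and $d=\dim\g_1$; we may assume $d<\infty$. By \eqref{shape}, $L$ is Noetherian and $\m_L^{r+s}\ne0$. In characteristic zero an even derivation preserves the nil radical, and hence its powers. An odd one maps $\m_L^{j+1}$ into $\m_L^j$. By the Poincar\'e-Birkhoff-Witt theorem, $D\m_L^{d+1}\subset\m_L$. So $\m_L^{d+1}$ lies in a proper $D$-stable ideal, which is finitely generated and hence zero. Therefore $r+s\le d$. In the last case of the statement, $d=1$ and $K_1\ne0$, so that $s=0$.
\end{proof}

\section{Galois correspondence}

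Let $L|K$ be a PV extension for $V$, with the notation of the preceding section. For a subgroup $\G'\subset\G$, let $L^{\G'}$ be the set of elements fixed by $\G'(k)$ and killed by $\Lie\G'$. It is a $D$-stable nil-local subalgebra, and hence a $D$-superfield.

Conversely, let $M$ be an intermediate $D$-superfield such that $L|M$ is admissible. Then $L|M$ is a PV extension for $M\ot_KV$. Base extension gives a homomorphism $\G(L|M)\to\G$. This is a closed embedding, because both supergroups act faithfully on $(L\ot_KV)^D$.

We need a variant of a classical argument for differentially simple rings.

\begin{lemma}\label{freeness}
Let $N$ be nil-local with $\m_N$ nilpotent. Let $\fd$ be a Lie superalgebra of superderivations of $N$ which leaves no non-trivial ideal stable. Then $N$ is free over every $\fd$-stable nil-local subalgebra $M$.
\end{lemma}

\begin{proof}
Lift a basis of $N/\m_MN$ to elements $n_i$. They generate $N$, since $\m_M$ is nilpotent. Let $\fa\subset\m_M$ be the ideal generated by the coefficients of all relations $\sum a_in_i=0$. Apply $\delta\in\fd$ to such a relation, and express each $\delta n_i$ through the generators. The result is a relation whose coefficients are congruent to the $\delta a_i$ modulo $\fa$. So $\fa$ is $\fd$-stable. Then $\fa N$ is a proper stable ideal, and $\fa=0$.
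\end{proof}

\begin{theorem}\label{galois}
Let $L|K$ be a PV extension with Galois supergroup $\G$.
\begin{itemize}
\item[(1)] The assignments $\G'\mapsto L^{\G'}$ and $M\mapsto\G(L|M)$ are mutually inverse bijections between the subgroups of $\G$ and the intermediate $D$-superfields $M$ such that $L|M$ is admissible.
\item[(2)] The PV extensions of $K$ in $L$ are precisely the $L^{\N}$ with $\N$ normal in $\G$. Moreover, $\G(L^{\N}|K)=\G/\N$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: $L^{\G(L|M)}=M$.} We may suppose $M=K$. The denominators of a $\G(k)$-invariant element of $E$ form a non-zero $\G\ev$-stable ideal of the torsor $P$, which must be $P$. So the invariants in $E$ are $F$. By \eqref{shape}, $L^{\G}\subset B\subset A$, whence $L^{\G}=A^{\G}=K$.

\emph{Step 2: $L$ is free over $L^{\G'}$.} In $L=K\ot_F\wt L$, both $\G(k)$ and $\h$ act on the second factor. Hence $L^{\G'}=K\ot_F\wt L^{\G'}$. Let $\fd$ be the Lie superalgebra of $\G$-equivariant $F$-superderivations of $\wt A$. It acts on $\wt L$ and preserves $\wt L^{\G'}$.

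The $\wt A$-module of all $F$-superderivations of $\wt A$ is generated by $\fd$. Indeed, over an algebraic closure of $F$ the torsor is trivial, and $\fd$ becomes the space of invariant vector fields. So a $\fd$-stable ideal of $\wt L\simeq E\ot_k\wedge(\h_1^*)$ is stable under the odd partial derivatives, and is therefore trivial. By Lemma \ref{freeness}, $\wt L$ is free over $\wt L^{\G'}$, and the claim follows.

\emph{Step 3: $\G(L|M)=\G'$ for $M=L^{\G'}$.} Theorem \ref{exist} (3) and (G1) give $\G'\subset\G(L|M)$. Choose $U'\subset U$ with stabilizer $\G'$, and identify $U$ with $(L\ot_K\Phi(U))^D$. The direct summand $LU'$ of $L\ot_K\Phi(U)$ is stable under $D$. It is also stable under $\G'(k)$ and $\Lie\G'$ acting on the factor $L$.

By (N4), it is the graph of a matrix over $M$ with respect to a $K$-basis of $\Phi(U)$. So it comes from a subobject of $M\ot_K\Phi(U)$ in $\cC_M$. Hence $U'$ is stable under $\G(L|M)$, and $\G(L|M)\subset\G'$. This proves (1).

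\emph{Step 4: normal subgroups.} Let $\N$ be normal, and let $U_1$ be a faithful representation of $\G/\N$. The torsor attached to $\langle\Phi(U_1)\rangle$ is $\Phi(H^{\N})=A^{\N}$. So $L_1=K(A^{\N})$ is a PV extension for $\Phi(U_1)$, with Galois supergroup $\G/\N$.

We have $L_1=K\ot_FF(\wt A^{\,\N})$, and the second factor is $\fd$-stable. Thus $L|L_1$ is admissible, by Lemma \ref{freeness}. An element of $\G(k)$ or $\h$ acts trivially on $L_1$ if and only if it does so on $U_1$. Hence $\G(L|L_1)=\N$, and $L_1=L^{\N}$.

Conversely, let $M\subset L$ be a PV extension of $K$ for some $V_1$. By Theorem \ref{exist} (4), $V_1\simeq\Phi(U_1)$ for some $U_1$. Let $\N$ be the kernel of this representation. Both $M$ and $L^{\N}$ are generated by a fundamental matrix of $V_1$, and so they coincide.
\end{proof}

\begin{rem}
If $K$ is Noetherian, then $L|M$ is automatically admissible, by Lemma \ref{freeness} applied to $L$ and $\g$. In general the condition is needed. Let $K=k\{\xi\}$ and $L=K[t]=k\{t\}$, where $t$ is odd and $\partial t=\xi$. The Galois supergroup is the odd additive group $\G_a^{0|1}$, which has only two subgroups. But $K+\m_Kt$ is a third intermediate $R[\partial]$-superfield.
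\end{rem}

\section{Solvability by quadratures}

\subsection{The criterion}

\begin{definition}
An admissible extension $N|K$ without new constants is \emph{elementary} if it has one of the following forms:
\begin{itemize}
\item[(E1)] $N=K(t)$, where $t$ is even or odd and $\g t\subset K$;
\item[(E2)] $N=K(t)$, where $t$ is an even unit and $\g t\subset Kt$;
\item[(E3)] $N=K\ot_FF'$, where $F'$ is a finite Galois extension of a coefficient field $F$.
\end{itemize}
An object $V\in\cC_K$ is \emph{solvable by quadratures} if it is split by the top of a finite tower of elementary extensions starting at $K$.
\end{definition}

\begin{lemma}\label{elementary}
An elementary extension is PV, and the Lie superalgebra of its Galois supergroup has total dimension at most one. Conversely, a PV extension has the form \textup{(E1)} if its Galois supergroup is $\G_a$ or $\G_a^{0|1}$, the form \textup{(E2)} if it is $\G_m$, and the form \textup{(E3)} if it is an ordinary finite group.
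\end{lemma}

\begin{proof}
In case (E1), take $V=Ke_0\oplus Ke_1$ with $\delta e_0=0$ and $\delta e_1=(\delta t)e_0$. An invariant basis over $N$ is $e_0$, $e_1-te_0$. In case (E2), take $V=Kt$, with invariant basis $t^{-1}\ot t$. In case (E3), take $V=N$; the primitive idempotents of $N\ot_KN$ form an invariant basis. A $K$-superderivation super-commuting with $\g$ sends $t$ into $k$ in the first case and into $kt$ in the second. In the third case it is zero.

For the converse, suppose first that the group is additive, with coordinate $\tau$. Then $A$ is generated by $\Phi(k+k\tau)$. This is an extension of a trivial object by $K$, so it has the form $K+Kt$ with $\g t\subset K$. For $\G_m$, the algebra $A$ is generated by $\Phi(k\tau)=Kt$ and $\Phi(k\tau^{-1})=Kt^{-1}$. For a finite group, $A=K\ot_FP$ by Lemma \ref{structure}, and the domain $P$ is a Galois extension of $F$.
\end{proof}

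\begin{theorem}\label{liouville}
Let $L|K$ be a PV extension for $V$, with Galois supergroup $\G$. The following are equivalent:
\begin{itemize}
\item[(a)] $L|K$ is a finite tower of elementary extensions;
\item[(b)] $V$ is solvable by quadratures;
\item[(c)] the identity component $\G\ev^{\circ}$ is solvable;
\item[(d)] the identity component $\G^{\circ}$ is solvable.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is trivial. The implication (c)$\Rightarrow$(d) holds for every algebraic supergroup in characteristic zero \cite{ZU}, \cite{MZ}.

(d)$\Rightarrow$(a). By (G1), an abelian algebraic supergroup is the product of an ordinary abelian group and copies of $\G_a^{0|1}$. So $\G$ has a subnormal series whose factors are finite groups, $\G_m$, $\G_a$ or $\G_a^{0|1}$. Apply Theorem \ref{galois} and Lemma \ref{elementary}.

(b)$\Rightarrow$(c). We use induction on the length of the tower, the case of length zero being trivial. Let $K'|K$ be the first step; it is PV for some $V'$. Let $\widehat L$ be a PV extension for $V\oplus V'$, with Galois supergroup $\widehat\G$. By Theorem \ref{exist} (2) we may suppose that it contains $L$ and $K'$.

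By Theorem \ref{galois}, $K'=\widehat L^{\N}$ for a normal subgroup $\N$, and $\widehat L|K'$ is a PV extension for $K'\ot_KV$ with Galois supergroup $\N$. The Lie algebra $(\Lie\N)_0$ is solvable by induction. It has codimension at most one in $(\Lie\widehat\G)_0$ by Lemma \ref{elementary}. Hence $(\Lie\widehat\G)_0$ is solvable, and so is its quotient $(\Lie\G)_0$.
\end{proof}

\subsection{The super Hill equation}
Let $F$ be a differential field with algebraically closed constants $k$, let $u\in F$, and let $K=F\{\xi\}$. Over $K[\theta]$ consider
\begin{equation}\label{hilleq}
\cD^3y+(\xi+\theta u)y=0.
\end{equation}
Putting $y=a+\theta b$, we obtain the equivalent system over $K$:
\[
\partial\begin{pmatrix}a\\a'\\b\end{pmatrix}=\Omega\begin{pmatrix}a\\a'\\b\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&1&0\\-u&0&\xi\\-\xi&0&0\end{pmatrix}.
\]
This system preserves the form $a_1a_2'-a_1'a_2+b_1b_2$. So $\Omega\in(K\ot_k\h)_0$ with $\h=\mathfrak{osp}_{1|2}$, as is familiar from the theory of the super KdV equation; see \cite{KZ}.

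\begin{prop}\label{hill}
For every $u\in F$, the Galois supergroup of \eqref{hilleq} is $\G=\mathsf{OSp}_{1|2}^{\circ}$. Hence the equation is not solvable by quadratures.
\end{prop}

\begin{proof}
Write $\Omega=e-uf+\xi q$, where $e=E_{12}$ and $f=E_{21}$ lie in $\h_0=\mathfrak{sl}_2$, and $0\ne q\in\h_1$. One has $[f,q]=0$. Since $\h_1$ is the standard $\mathfrak{sl}_2$-module, $q$ and $[e,q]$ form a basis of it. They generate $\h$.

Define a tensor functor by $\Psi(U)=(K\ot_kU,\ \partial-\Omega)$. By (G3) it suffices to show that every subobject $S\subset\Psi(U)$ comes from a $\G$-submodule of $U$. The reduction $\overline S\subset F\ot_kU$ is stable under $\nabla=\partial-e+uf$. Write $S$ as a graph over $K\ot_F\overline S$. Modulo $\m^2$, its matrix is a finite sum $\sum_j\xi_jZ_j$ with $Z_j:\overline S\to(F\ot_kU)/\overline S$. The stability of $S$ gives
\[
\sum_j\big(\xi_{j+1}Z_j+\xi_j[\nabla,Z_j]\big)=\xi_0\,\overline q,
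\]
where $\overline q:\overline S\to(F\ot_kU)/\overline S$ is induced by $q$. If $j$ were the largest index with $Z_j\neq0$, the coefficient of $\xi_{j+1}$ would give a contradiction. So all $Z_j$ vanish, and $\overline q=0$.

Thus $\overline S$ is stable under $q$ and under $[\nabla,q]=-[e,q]$. It is then stable under $\h$, and hence under $\partial$. So $\overline S=F\ot_kU'$ for an $\h$-submodule $U'$, which is a $\G$-submodule since $\G$ is connected. The morphism $S\to\Psi(U/U')$ vanishes modulo $\m$, and is therefore zero. Comparing ranks, we get $S=\Psi(U')$. The last assertion follows from Theorem \ref{liouville}, since $\G\ev=\mathsf{SL}_2$.
\end{proof}

\begin{rem}
In the Noetherian theory, $\G\ev$ is the classical Galois group of the equation reduced modulo nilpotents \cite[Theorem 4.15 (5), Proposition 6.8]{M}. So by Theorem \ref{liouville}, the reduced equation decides solvability there. Over $F\{\xi\}$ it does not. For $F=k(x)$ and $u=0$, the reduction of \eqref{hilleq} has a basis of polynomial solutions.
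\end{rem}

\section{Freeness of the absolute Galois supergroup}

In this section $R=k$ is algebraically closed, and $\kappa=|k|$. We let $F$ be a finite extension of $k(x)$ with $\partial=d/dx$, and put $K=F\{\xi\}$ and $\Pi=\Pi_K$.

Consider the finite-dimensional super-vector spaces equipped with even automorphisms $g_i$ and odd endomorphisms $q_i$, indexed by $i\in\kappa$, such that $g_i=1$ and $q_i=0$ for almost all $i$. On tensor products, let $g_i$ act as a grouplike element and $q_i$ as a primitive one. These objects form the representation category of a supergroup $\Fr_\kappa$, the \emph{free pro-algebraic supergroup on $\kappa$ even and $\kappa$ odd generators}. A homomorphism from $\Fr_\kappa$ to an algebraic supergroup $\G$ is the same as a family of elements $g_i\in\G(k)$ and $q_i\in(\Lie\G)_1$, almost all trivial. This is the super version of Wibmer's notion \cite{W}.

\begin{theorem}\label{free}
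We have $\Pi_K\simeq\Pi_{K[\theta]}\simeq\Fr_\kappa$.
\end{theorem}

The first isomorphism is Proposition \ref{examples} (2). The second is proved in Section \ref{secproof}.

\subsection{A criterion for freeness}
Call a supergroup $\Q$ \emph{small} if $\cO(\Q)$ is generated by fewer than $\kappa$ elements. It is then the inverse limit of a directed family of fewer than $\kappa$ algebraic quotients $\Q_\alpha$. Call a supergroup $\Sigma$ \emph{saturated} if $\dim_k\cO(\Sigma)\le\kappa$ and the following holds.
\begin{itemize}
\item[(S)] Given epimorphisms $\Sigma\to\Q\to\G_1\leftarrow\G_2$, with $\Q$ small and $\G_1$, $\G_2$ algebraic, the first one lifts to an epimorphism $\Sigma\to\Q\times_{\G_1}\G_2$.
\end{itemize}
The next lemma follows the known pattern for profinite and pro-algebraic groups; compare \cite{W}.

\begin{lemma}\label{saturated}
A supergroup is saturated if and only if it is isomorphic to $\Fr_\kappa$.
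\end{lemma}

\begin{proof}
The supergroup $\Fr_\kappa$ has at most $\kappa$ isomorphism classes of representations, which gives the bound on the dimension. For (S), let $\N$ be the kernel of $\G_2\to\G_1$. Lift to $\G_2$ the images of the generators in $\G_1$, lifting the trivial ones trivially.

Fewer than $\kappa$ generators have non-trivial image in $\Q$. Change the lift on finitely many of the others, sending them to a basis of $(\Lie\N)_1$ and to generators of a Zariski dense subgroup of $\N(k)$. Finitely many suffice in characteristic zero \cite{TT}. The image of the resulting homomorphism to $\Q\times_{\G_1}\G_2$ contains $\N$ and maps onto $\Q$. This proves (S).

It remains to show that two saturated supergroups $\Sigma$, $\Sigma'$ are isomorphic. Suppose given a small quotient $\Q$ of $\Sigma$, an embedding $\iota:\cO(\Q)\to\cO(\Sigma')$ of Hopf superalgebras, and an element $h\in\cO(\Sigma)$. Choose an algebraic quotient $\G_2$ of $\Sigma$ with $h\in\cO(\G_2)$. Let $\Q^+$ be the image of $\Sigma$ in $\Q\times\G_2$. The kernel $\N$ of $\Q^+\to\Q$ is a normal subgroup of $\G_2$, and $\Q^+=\Q\times_{\G_2/\N}\G_2$ by (G2). So (S) for $\Sigma'$ extends $\iota$ to an embedding of $\cO(\Q^+)$, which contains $h$.

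Index spanning sets of $\cO(\Sigma)$ and $\cO(\Sigma')$ by $\kappa$. Apply this step alternately in the two directions, taking unions at limit ordinals. Each step adds finitely many generators, so the quotients stay small at every stage before $\kappa$. The union is an isomorphism $\cO(\Sigma)\simeq\cO(\Sigma')$.
\end{proof}

The first half of this proof also shows that a free profinite group of rank $\kappa$ satisfies (S) for profinite $\Q$ and finite $\G_1$, $\G_2$.

\subsection{Twisting and lifting}
Let $\Psi:\Rep\G\to\cC_K$ be a tensor functor, with $\G$ algebraic and $\h=\Lie\G$. Through the morphisms $\h\ot U\to U$, an even element $b\in\Psi(\h)$ acts $K$-linearly on each $\Psi(U)$. Replacing the operator $\partial$ on $\Psi(U)$ by $\partial-b$, we obtain a new tensor functor $\Psi^b$, the \emph{twist} of $\Psi$ by $b$.

The torsor $\wt A$ has a point over a finite Galois extension $E|F$. By Lemma \ref{structure} (1), $A$ then has a point over $E\{\xi\}$. So \eqref{triv} gives natural isomorphisms of $E\{\xi\}$-modules
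\begin{equation}\label{gauge}
E\ot_F\Psi(U)\simeq E\{\xi\}\ot_kU,
\end{equation}
which respect tensor products. The difference of the two operators $\partial$ is linear and natural in $U$, and satisfies the Leibniz rule on tensor products. Hence the operator on the left becomes $\partial-\Omega$ for some $\Omega\in(E\{\xi\}\ot_k\h)_0$. By the same reasoning and Galois descent, two tensor functors with the same underlying monoidal functor to $K$-modules are twists of each other.

We write $\pi_0$ for the largest profinite quotient of a supergroup.

\begin{lemma}\label{lift}
We have the following.
\begin{itemize}
\item[(1)] $\pi_0(\Pi)$ is the absolute Galois group of $F$, and is free profinite of rank $\kappa$.
\item[(2)] Every homomorphism $\Pi\to\G_1$ lifts along every epimorphism $\G_2\to\G_1$ of algebraic supergroups.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Proposition \ref{examples} (1) and Lemma \ref{elementary}, the PV extensions of $K$ with finite group are precisely the $E\{\xi\}$ with $E|F$ finite Galois. The group of such an extension is $\operatorname{Gal}(E|F)$, compatibly with inclusions. This gives the first assertion. The second is the theorem of Douady, Harbater and Pop on one-variable function fields over an algebraically closed field \cite{Dou}, \cite{Harb}, \cite{Pop}.

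(2) Let $\Psi_1$ be the tensor functor of the given homomorphism. By Lemma \ref{structure} and (G4), its underlying functor is
\[
U\mapsto K\ot_F(P_1\ot_kU)^{(\G_1)\ev}
\]
for a $(\G_1)\ev$-torsor $P_1$ over $F$. The field $F$ is perfect of dimension at most one, by Tsen's theorem. Over such a field, a surjection of algebraic groups is surjective on $H^1$ \cite[III, \S2.4]{Se}. So $P_1$ is induced from a $(\G_2)\ev$-torsor $P_2$.

The derivation of $F$ extends to an equivariant derivation of $P_2$: trivialize $P_2$ over a finite Galois extension, and average over the Galois group. Hence the same formula with $P_2$ defines a tensor functor $\Psi_2:\Rep\G_2\to\cC_K$. Its restriction to $\Rep\G_1$ becomes $\Psi_1$ after twisting by an even element of $\Psi_2(\Lie\G_1)$. Lift this element to an even $b\in\Psi_2(\Lie\G_2)$. A homomorphism belonging to $\Psi_2^b$ lifts a conjugate of the given one. This suffices, since $\G_2(k)\to\G_1(k)$ is surjective.
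\end{proof}

\subsection{A pole with nilpotent residue}
Given homogeneous elements $e_1,\dots,e_n$ of a module, put
\begin{equation}\label{ai}
a_i=\begin{cases}\xi_{2i}&\text{if $e_i$ is odd},\\ \xi_{2i}\xi_{2i+1}&\text{if $e_i$ is even}.\end{cases}
\end{equation}
Then $\sum a_ie_i$ is even. In the next lemma $\partial=d/dz$ on $k((z))$, and $e_i(0)$ denotes the value of $e_i$ when $z$ and all $\xi_j$ are set to zero.

\begin{lemma}\label{residue}
Let $U$ be a finite-dimensional super-vector space. Let $\Omega,e_1,\dots,e_n$ be homogeneous elements of $k[[z]]\{\xi\}\ot\operatorname{End}U$, with $\Omega$ even. Let $S$ be a direct summand of $k((z))\{\xi\}\ot U$ which is stable under
\[
\partial-\Omega-z^{-1}\sum_ia_ie_i.
\]
Let $\overline S\subset k((z))\ot U$ be its reduction, and let $S(0)\subset U$ be the space of values at $z=0$ of $\overline S\cap(k[[z]]\ot U)$. Then $S(0)$ is stable under every $e_i(0)$.
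\end{lemma}

\begin{proof}
Fix $i$, and put $e=e_i(0)$. If $e_i$ is even, let $\Lambda=\wedge(\eta,\zeta)$ and $\epsilon=\eta\zeta$. If $e_i$ is odd, let $\Lambda=\wedge(\eta)$, $\zeta=0$ and $\epsilon=\eta$. In both cases $\epsilon\,\m_\Lambda=0$. Regard the elements of $\Lambda$ as constants. The substitution
\[
\xi\mapsto\eta\,\frac{z^{2i}}{(2i)!}+\zeta\,\frac{z^{2i+1}}{(2i+1)!}
\]
defines a morphism $k((z))\{\xi\}\to\Lambda((z))$ of differential superalgebras. Modulo $z$, it sends $a_i$ to $\epsilon$, and $a_j$ to $0$ for $j\ne i$. So the operator becomes $\partial-\Omega_1-z^{-1}\epsilon e$, where $\Omega_1$ has entries in $\Lambda[[z]]$.

Let $Y$ be the even matrix over $\Lambda[[z]]$ with $\partial Y=\Omega_1Y$ and $Y|_{z=0}=1$. Applying $Y^{-1}$ to the base extension of $S$, we obtain a direct summand $T$ which is stable under
\[
\partial-z^{-1}C,\qquad C=Y^{-1}(\epsilon e)Y.
\]
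The entries of $C$ lie in $\epsilon\,k[[z]]$, and $C|_{z=0}=\epsilon e$. The reduction of $T$ modulo $\m_\Lambda$ is $\partial$-stable, and so equals $k((z))\ot U'$ for a subspace $U'\subset U$. Since $Y|_{z=0}=1$, we have $U'=S(0)$.

Choose a complement $U''$ of $U'$. Then $T$ is the graph of a matrix $Z$ from $U'$ to $U''$ with entries in $\m_\Lambda((z))$. Every product of an entry of $Z$ and an entry of $C$ vanishes. So the stability of $T$ reads
\[
\partial Z=z^{-1}C_{21},
\]
where the subscript denotes the block from $U'$ to $U''$. A derivative has no residue. Hence $\epsilon e_{21}=0$, and $e$ preserves $U'$.
\end{proof}

\begin{prop}\label{pole}
Let $\Psi:\Rep\G\to\cC_K$ be a tensor functor, with $\G$ algebraic. Let $\n\subset\Lie\G$ be a $\G$-submodule, and let $e_1,\dots,e_n$ be a $K$-basis of $\Psi(\n)$. For $c\in k$ put
\[
b_c=\frac1{x-c}\sum_ia_ie_i.
\]
Then for all but finitely many $c$, the image of any homomorphism $\Pi\to\G$ belonging to $\Psi^{b_c}$ has Lie superalgebra containing $\n$.
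\end{prop}

\begin{proof}
Choose $E$ and $\Omega$ as in \eqref{gauge}. The $e_i$ become a basis of $E\{\xi\}\ot_k\n$. For all but finitely many $c$ there is a $k(x)$-embedding $E\to k((z))$, where $z=x-c$, with the following properties: the finitely many coefficients of $\Omega$ and of the $e_i$ lie in $k[[z]]$, and the $e_i(0)$ form a basis of $\n$. Fix such a $c$, and write $b=b_c$.

Let $\cT\subset\cC_K$ consist of the subquotients of the objects $\Psi^b(U)$. Since $b$ vanishes modulo $\m$, the reduction of $\Psi^b(U)$ has no singularity at $z=0$. It therefore has a basis of solutions in $k[[z]]\ot U$. Hence
\[
\omega_c(M)=\big(k((z))\ot_FM/\m M\big)^{\partial}
\]
is a fibre functor on $\cT$. Evaluation at $z=0$ identifies $\omega_c\circ\Psi^b$ with the forgetful functor. This embeds the automorphism supergroup $\G^*$ of $\omega_c$ into $\G$. By Theorem \ref{deligne}, the image of $\Pi$ is conjugate to $\G^*$. As $\n$ is stable under conjugation, it suffices to prove $\n\subset\Lie\G^*$.

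By (G3), $\G^*$ is the stabilizer of a subspace $U'$ of some $U\in\Rep\G$. We have $U'=\omega_c(S)$ for a subobject $S\subset\Psi^b(U)$. After base extension to $k((z))\{\xi\}$, this says $U'=S(0)$. By Lemma \ref{residue}, $U'$ is stable under $\n$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{free}}\label{secproof}
We verify that $\Pi$ is saturated. Since $|K|=\kappa$, we have $\dim_k\cO(\Pi)\le\kappa$. Let $\Pi\to\Q\to\G_1\leftarrow\G_2$ be as in (S). Let $\N$ be the kernel of $\G_2\to\G_1$, and put $\n=\Lie\N$. Write $\Q$ as the limit of a directed family of fewer than $\kappa$ algebraic quotients $\Q_\alpha$, each lying over $\G_1$. Put
\[
\Q_\alpha^+=\Q_\alpha\times_{\G_1}\G_2,
\]
and let $p_\alpha:\Pi\to\Q_\alpha$ be the given epimorphism. We must find a lift $\phi':\Pi\to\G_2$ such that every $(p_\alpha,\phi'):\Pi\to\Q_\alpha^+$ is an epimorphism.

\medskip
\emph{Step 1: the components.} The kernels of $\pi_0(\Q^+_\alpha)\to\pi_0(\Q_\alpha)$ are quotients of the finite group $\pi_0(\N)$, with surjective transition maps. So they stabilize from some $\alpha_0$ on. Replace $\G_1$, $\G_2$ by $\Q_{\alpha_0}$, $\Q^+_{\alpha_0}$, and keep only the $\alpha\ge\alpha_0$. The problem is unchanged, and now
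\[
\pi_0(\Q_\alpha^+)=\pi_0(\Q_\alpha)\times_{\pi_0(\G_1)}\pi_0(\G_2).
\]
By Lemma \ref{lift} (1) and the profinite case of (S), there is a lift $\gamma:\Pi\to\pi_0(\G_2)$ of $\Pi\to\pi_0(\G_1)$ such that $\Pi$ maps onto every $\pi_0(\Q^+_\alpha)$. The map $\G_2\to\G_1\times_{\pi_0(\G_1)}\pi_0(\G_2)$ is an epimorphism. So Lemma \ref{lift} (2) gives $\phi:\Pi\to\G_2$ lifting both $\Pi\to\G_1$ and $\gamma$.

\medskip
\emph{Step 2: the choice of the pole.} Let $\Psi$ and $\Psi_\alpha$ be the tensor functors of $\phi$ and $(p_\alpha,\phi)$, respectively. The supergroup $\Q^+_\alpha$ acts on $\n\subset\Lie\Q^+_\alpha$ through $\G_2$, so that $\Psi_\alpha(\n)=\Psi(\n)$. Fix a basis of this module. For each $\alpha$, Proposition \ref{pole} applied to $\Psi_\alpha$ excludes finitely many $c$. Altogether fewer than $\kappa=|k|$ values are excluded. Choose another value $c$, and put $b=b_c$.

The functors $\Psi^b$ and $\Psi$ agree on $\Rep(\G_2/\N^\circ)$. Hence some homomorphism $\phi'$ belonging to $\Psi^b$ is congruent to $\phi$ modulo $\N^\circ$. It still lifts $\Pi\to\G_1$ and $\gamma$.

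\medskip
\emph{Step 3: surjectivity.} Fix $\alpha$. The functors $\Psi_\alpha^b$ and $\Psi_\alpha$ agree on $\Rep\Q_\alpha$. So some homomorphism belonging to $\Psi_\alpha^b$ has the form $(p_\alpha,\phi_\alpha)$. Its image contains $\N^\circ$, by the choice of $c$.

Both $\phi_\alpha$ and $\phi'$ belong to $\Psi^b$, so they are conjugate by some $g\in\G_2(k)$. Since they lift the same epimorphism $\Pi\to\G_1$, conjugation by $g$ is trivial on $\G_1$. Conjugation by $(1,g)$ is therefore an automorphism of $\Q_\alpha^+$, and it preserves $\N^\circ$. It follows that the image of $(p_\alpha,\phi')$ also contains $\N^\circ$.

This image maps onto $\Q_\alpha$, so it has the same Lie superalgebra as $\Q_\alpha^+$. By Step 1 it maps onto $\pi_0(\Q_\alpha^+)$. Hence it equals $\Q_\alpha^+$. Thus $\Pi$ is saturated, and Lemma \ref{saturated} completes the proof. \qed

\subsection{The inverse problem}

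\begin{corollary}\label{inverse}
Let $\G$ be an algebraic supergroup over $k$.
\begin{itemize}
\item[(1)] $\G$ is the Galois supergroup of a PV extension of $F\{\xi\}$, and of a PV extension of $F\{\xi\}[\theta]$.
\item[(2)] Suppose that $\G\subset\mathsf{GL}_{m|n}$ is connected. Let $(e_i)$ be a basis of $\Lie\G$, and define $a_i$ by \eqref{ai}. Then the equation
\[
x\,\frac{dy}{dx}=\Big(\sum_ia_ie_i\Big)y
\]
has Galois supergroup $\G$ over $k(x)\{\xi\}$.
\end{itemize}
\end{corollary}

\begin{proof}
Part 1 is (S) with $\Q$ and $\G_1$ trivial. For Part 2, apply Proposition \ref{pole} to the trivial functor $\Psi(U)=K\ot_kU$ and to $\n=\Lie\G$. In its proof we may take $E=k(x)$ and $\Omega=0$, so that no value of $c$ is excluded. Take $c=0$.
\end{proof}

\end{document}
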